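\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,chngcntr}
\usepackage[hidelinks]{hyperref}

\renewcommand{\thesection}{\Alph{section}}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\Dmod}{\mathscr{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tH}{\widetilde{H}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

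\begin{document}

\title[The length formula for weighted multiplier ideals]{A short proof of the length formula for weighted multiplier ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At an isolated hypersurface singularity, Olano expressed the lengths of the quotients of consecutive weighted multiplier ideals as Hodge numbers of the exceptional divisor of a resolution. We deduce this formula from one exact triangle. The argument is local, treats all weights at once, and needs no spectral sequence or vanishing theorem. It also gives the corresponding formula for the higher pieces of the Hodge filtration.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced effective divisor $D$ on a smooth complex variety $X$ of dimension $n\geq 2$, and let $j:U\hookrightarrow X$ be its complement. The mixed Hodge module
$$M=j_*\QQ^H_U[n]$$
equips the left $\Dmod_X$-module $\OX(*D)$ with a Hodge filtration $F$ and a weight filtration $W$. Since $F_0\OX(*D)\subseteq\OX(D)$ \cite[Proposition 0.9]{Sai93}, the formula
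$$F_0W_{n+l}\OX(*D)=I_0^{W_l}(D)\otimes\OX(D)$$
defines an increasing sequence of ideals. These are the \emph{weighted multiplier ideals}, introduced by Olano in \cite{Ola22}. The growth of the sequence is recorded by the sheaves
$$C_l=\omega_X(D)\otimes\big(I_0^{W_l}(D)/I_0^{W_{l-1}}(D)\big).$$
The purpose of this note is to give a short proof of the main local result of \cite{Ola22}, which computes their lengths at an isolated singular point.

\begin{introthm}[{\cite[Theorem B]{Ola22}}]\label{main}
Suppose that $x$ is the only singular point of $D$. Let $g:\tD\to D$ be a resolution of singularities that is an isomorphism over $D\smallsetminus\{x\}$, and put $G=g^{-1}(x)_{\rm red}$. Then, for every $l\geq 2$,
$$\dim (C_l)_x=h^{0,n-l}\big(\tH^{n-2}(G)\big).$$
\end{introthm}

Here $\tH$ is reduced cohomology, so for $n\geq 3$ the right-hand side is $h^{0,n-l}(H^{n-2}(G))$, as in Olano's statement. For $n=2$, reduced cohomology gives the value that \cite{Ola22} records separately for curves. We do not need $G$ to be a normal crossings divisor.

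\medskip

The proof in \cite{Ola22} is global. It shows that the Hodge numbers are independent of the resolution, and replaces $X$ by a projective compactification in which $D$ acquires no new singularities. The degeneration of the weight and Hodge-to-de Rham spectral sequences then relates $C_l$ to the cohomology of $U$, which is compared in turn with that of $D$ and of $G$. The case $l=2$ takes a separate dimension count, which depends on knowing that $I_0^{W_1}(D)$ is the adjoint ideal.

We avoid these steps by dualizing the morphism $\QQ^H_D\to g_*\QQ^H_{\tD}$, without taking global cohomology. Writing $i:\{x\}\hookrightarrow X$ for the inclusion, we obtain an exact sequence
$$(\text{weight } n+1)\longrightarrow \OX(*D)/\OX\longrightarrow i_*\tH^{n-2}(G)^\vee(-n)\longrightarrow i_*H^n(G)(-1)\longrightarrow 0.$$
For $l\geq2$, the exact functor $F_0\gr^W_{n+l}$ kills the first term because of its weight, and the last term because $\dim G\leq n-2$. The resulting isomorphism of the middle terms is Theorem~\ref{main}. The only inputs are the general formalism of mixed Hodge modules and Deligne's bounds on Hodge numbers.

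The sequence also describes the whole part of $M$ of weight greater than $n+1$.

\begin{introcor}\label{higher}
In the setting of Theorem~\ref{main}, we have $M/W_{n+1}M\cong i_*H$, where $H$ fits in an exact sequence of mixed Hodge structures
$$0\to H\to \tH^{n-2}(G)^\vee(-n)\to H^n(G)(-1)\to 0.$$
In particular, for all $l\geq2$ and all $p$,
$$\dim\Gr_F^{n-p}\Gr^W_{n+l}H=h^{p,n-l-p}\big(\tH^{n-2}(G)\big)-h^{n-p-1,l+p-1}\big(H^n(G)\big),$$
and the last term is zero if $l\geq 3$.
\end{introcor}

The numerical statement is \cite[Theorem B]{Ola23}, whose proof also passes to a compactification. For completeness, we explain at the end how the first map of the sequence yields the description of the first ideal, with no hypothesis on the singularities. This result is not used in the other proofs.

\begin{introthm}[{\cite[Theorem A]{Ola22}}]\label{adjoint}
For every reduced divisor $D$, we have $I_0^{W_1}(D)=\adj(D)$.
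\end{introthm}

The ingredients of our argument are known, and the contribution is their use to shorten the proof of Theorem~\ref{main}. The triangle we consider is the sheaf-theoretic form of the Mayer--Vietoris sequence of a resolution \cite[Corollary 5.37]{PS08}, which Olano applies to global cohomology. The duality between $\QQ^H_D$ and local cohomology is part of Saito's theory, and has been applied to singularities, for instance, in \cite{PP24} and \cite{DOR25}. Computations in a similar spirit appear in \cite{CDOR26} for secant varieties and in \cite[\S2]{GRSW26} for cones. The sequence in Corollary~\ref{higher} is a dual counterpart of Steenbrink's sequence for the local cohomology of an isolated singularity \cite[Corollary 1.12]{Ste83}, and Bitoun relates the same quotient of $\OX(*D)$ to the cohomology of the local complement \cite{Bit23}. Finally, Musta\c{t}\u{a} and Olano compute the total length of $I_0^{W_n}(D)/\adj(D)$ by coherent methods, without separating the weights \cite[\S2]{MO22}.

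\section{Preliminaries}

\subsection{Mixed Hodge modules}
We begin by listing the general facts that enter the proof. For a mixed Hodge module $A$ on $X$, we write $F_pA$ for the Hodge filtration of the underlying left $\Dmod_X$-module. The cohomology modules of a complex of mixed Hodge modules are denoted by $\cH^k$; they correspond to perverse cohomology.

\begin{enumerate}[label=(\alph*),leftmargin=*,itemsep=4pt]
\item\label{functors} \emph{Functors} \cite[\S\S4.2--4.4]{Sai90}. The functors $f_*,f_!,f^*,f^!$ and the duality $\DD$ lift from constructible complexes to complexes of mixed Hodge modules, together with adjunction, proper base change and the localization triangles. Duality is exact, exchanges $f^*$ and $f^!$, and commutes with proper pushforward. If $Y$ is smooth of pure dimension $d$, then $\DD\QQ^H_Y\cong\QQ^H_Y(d)[2d]$.

\item\label{weights} \emph{Weights} \cite[Proposition 5.1.14]{Sai88}, \cite[\S4.5]{Sai90}. The functors $W_w$, $\gr^W_w$ and $F_p$ are exact on mixed Hodge modules. If $Y$ is smooth of pure dimension $d$, then $\QQ^H_Y[d]$ is pure of weight $d$, and so is $\cH^0(f_*\QQ^H_Y[d])$ for every proper morphism $f$. The Tate twist $(-1)$ raises weights by $2$.

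\item\label{point} \emph{Support at a point} \cite[\S4]{Sai90}, \cite[(1.5.3)]{Sai09}. Let $i:\{x\}\hookrightarrow X$. The functor $i_*$ is exact, fully faithful and compatible with $W$, and $i^*$ preserves complexes in degrees $\leq 0$. A complex $A$ supported at $x$ satisfies $A\cong i_*i^*A$. For a mixed Hodge structure $V$, in local coordinates,
$$F_p(i_*V)=\bigoplus_{\nu\in\mathbb{Z}_{\geq 0}^n}F^{\,n-p+|\nu|}V_\CC\cdot\partial^\nu.$$
In particular, if $F^{n+1}V_\CC=0$, then $F_0(i_*V)$ is the skyscraper sheaf $F^nV_\CC$.
\end{enumerate}

\subsection{Mixed Hodge structure of a proper variety}
For a mixed Hodge structure $V$, put $h^{p,q}(V)=\dim\Gr_F^p\Gr^W_{p+q}V_\CC$. Let $Z$ be a proper variety, possibly reducible, and let $a$ be the map from $Z$ to a point. Then $\cH^k(a_*\QQ^H_Z)$ is $H^k(Z)$ with Deligne's mixed Hodge structure \cite{Sai00}. By \cite[Th\'eor\`eme 8.2.4]{Del74},
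\begin{equation}\label{deligne}
h^{p,q}\big(H^k(Z)\big)\neq0\quad\Longrightarrow\quad 0\leq p,q\leq\dim Z\ \text{ and }\ p+q\leq k.
\end{equation}

\section{Characterization by duality}

\subsection{The module of polar parts}
In this section $D$ is any reduced divisor, and we express the sheaves $C_l$ through the dual of $\QQ^H_D$. The adjunction morphism $\QQ^H_X[n]\to M$ is the inclusion $\OX\subseteq\OX(*D)$ on $\Dmod_X$-modules. Put
$$N=M/\QQ^H_X[n].$$
Since $\QQ^H_X[n]$ has weight $n$, the exactness in \ref{weights} gives
\begin{equation}\label{cl}
C_l\cong\omega_X\otimes F_0\gr^W_{n+l}M\cong\omega_X\otimes F_0\gr^W_{n+l}N\qquad\text{for } l\geq1.
\end{equation}

Let $g:\tD\to D$ be a resolution that is an isomorphism over the smooth locus. We regard complexes on $D$ as complexes on $X$ by pushforward, and set
$$P=g_*\QQ^H_{\tD}(-1)[n-1].$$
By \ref{weights}, the module $\cH^0P$ is pure of weight $n+1$. Consider the contravariant functor
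$$T(A)=(\DD A)(-n)[1-n].$$

\begin{lemma}\label{dual}
We have $T(g_*\QQ^H_{\tD})\cong P$ and $T(\QQ^H_D)\cong N$.
\end{lemma}

\begin{proof}
The first isomorphism follows from \ref{functors}, as $g$ is proper and $\tD$ is smooth of dimension $n-1$. For the second, let $\iota:D\hookrightarrow X$ be the inclusion. Again by \ref{functors},
$$T(\iota_*\iota^*\QQ^H_X)\cong\iota_*\iota^!\QQ^H_X[n+1].$$
The localization triangle identifies the right-hand side with the cone of $\QQ^H_X[n]\to j_*\QQ^H_U[n]$, which is $N$.
\end{proof}

Thus $T$ turns the adjunction morphism $\QQ^H_D\to g_*\QQ^H_{\tD}$ into a morphism $P\to N$, which is an isomorphism outside $D_{\rm sing}$. We denote by $\gamma:\cH^0P\to N$ the induced map.

\section{Local study}

Throughout this section we work in the setting of Theorem~\ref{main}. The fiber $G$ is nonempty, proper, and nowhere dense in $\tD$. In particular, $\dim G\leq n-2$.

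\subsection{The length formula}
The two mixed Hodge structures that occur are
$$V=\tH^{n-2}(G)^\vee(-n)\qquad\text{and}\qquad V'=H^n(G)(-1).$$
Their Hodge numbers are
\begin{equation}\label{numbers}
h^{p,q}(V)=h^{n-p,n-q}\big(\tH^{n-2}(G)\big),\qquad h^{p,q}(V')=h^{p-1,q-1}\big(H^n(G)\big).
\end{equation}

\begin{proposition}\label{sequence}
The map $\gamma$ extends to an exact sequence of mixed Hodge modules
$$\cH^0P\xrightarrow{\ \gamma\ }N\longrightarrow i_*V\longrightarrow i_*V'\longrightarrow0.$$
\end{proposition}

\begin{proof}
Since $g$ is an isomorphism away from $x$, there is an exact triangle
$$\QQ^H_D\longrightarrow g_*\QQ^H_{\tD}\longrightarrow i_*K\xrightarrow{\ +1\ }$$
for some complex $K$ on the point. Applying $i^*$ and proper base change shows that $\cH^kK=\tH^k(G)$. Applying $T$ instead, we obtain from Lemma~\ref{dual} the triangle
$$T(i_*K)\longrightarrow P\longrightarrow N\xrightarrow{\ +1\ }.$$
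Here $\cH^1T(i_*K)=i_*(\cH^{n-2}K)^\vee(-n)=i_*V$, and $N$ lies in degree $0$. The long exact sequence therefore contains
$$\cH^0P\xrightarrow{\ \gamma\ }N\longrightarrow i_*V\longrightarrow\cH^1P\longrightarrow0.$$

It remains to identify $\cH^1P$. Away from $x$ we have $P\cong N$, so the truncation $\tau_{\geq1}P$ is supported at $x$. Moreover, $i^*\tau_{\leq0}P$ lies in degrees $\leq0$ by \ref{point}. These two facts, followed by proper base change, give
\[
\cH^1P\cong i_*\cH^1(i^*\tau_{\geq1}P)\cong i_*\cH^1(i^*P)\cong i_*H^n(G)(-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{deligne} and \eqref{numbers}, we have $F^{n+1}V_\CC=0$. As $\dim G\leq n-2$, they also give $F^nV'_\CC=F^{n-1}H^n(G,\CC)=0$.

Let $l\geq2$, and apply the exact functor $F_0\gr^W_{n+l}$ to Proposition~\ref{sequence}. It kills $\cH^0P$, which has weight $n+1$, and it kills $i_*V'$ by \ref{point}. Using \ref{point} once more, we get
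$$F_0\gr^W_{n+l}N\cong F_0\big(i_*\Gr^W_{n+l}V\big)\cong\Gr_F^n\Gr^W_{n+l}V_\CC.$$
By \eqref{cl} and \eqref{numbers}, it follows that $\dim(C_l)_x=h^{n,l}(V)=h^{0,n-l}(\tH^{n-2}(G))$.
\end{proof}

\subsection{Higher pieces of the Hodge filtration}
To obtain the corollary, we read the same sequence without applying $F_0$.

\begin{proof}[Proof of Corollary~\ref{higher}]
The image of $\gamma$ has weight $n+1$. Its cokernel embeds in $i_*V$, which has weights $\geq n+2$ by \eqref{deligne} and \eqref{numbers}. Hence $\im\gamma=W_{n+1}N$, and
$$M/W_{n+1}M\cong N/W_{n+1}N=\coker\gamma\cong i_*H,$$
where $H$ is the kernel of the surjection $V\to V'$ given by Proposition~\ref{sequence}. The dimension in the statement is then $h^{n-p,l+p}(V)-h^{n-p,l+p}(V')$, and \eqref{numbers} gives the formula. The last term vanishes for $l\geq3$ because $H^n(G)$ has weights $\leq n$.
\end{proof}

\subsection{Examples: curves and cones}
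We illustrate the formula in two familiar cases.

\begin{example}
Let $n=2$, and suppose that $D$ has $r$ branches at $x$. Then $G$ consists of $r$ points, so $\dim(C_2)_x=r-1$.
\end{example}

\begin{example}
Let $D\subseteq\mathbb{A}^n$ be the cone over a smooth hypersurface $G\subseteq\mathbb{P}^{n-1}$ of degree $d\geq n\geq3$, resolved by blowing up the vertex $x$. As $H^{n-2}(G)$ is pure, $C_l=0$ for $l\geq3$, while
$$\dim(C_2)_x=h^{0,n-2}(G)=\binom{d-1}{n-1}.$$
This is the length of $\mathfrak{m}_x^{d-n}/\mathfrak{m}_x^{d-n+1}$, the quotient of the multiplier ideal $\mathcal{J}((1-\epsilon)D)$ by the adjoint ideal.
\end{example}

\section{The adjoint ideal}

\subsection{The first weighted multiplier ideal}
We now allow $D$ to have arbitrary singularities, and choose $g$ to be projective. The Hodge theoretic meaning of the adjoint ideal goes back to Budur \cite[\S3.3]{Bud03} and Budur--Saito \cite[Proposition 3.5]{BS05}; see also \cite[Theorem 0.6]{Sai09}. We claim no novelty for the argument in this section.

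Three further standard facts are needed. First, polarizable pure Hodge modules are semisimple \cite[\S5.2]{Sai88}. Second, the strictness of projective direct images \cite[Th\'eor\`eme 5.3.1]{Sai88} gives a natural isomorphism
\begin{equation}\label{lowest}
\omega_X\otimes F_0\cH^0P\cong g_*\omega_{\tD}.
\end{equation}
Third, $\adj(D)$ contains $\OX(-D)$, and under the residue isomorphism $\omega_X(D)/\omega_X\cong\omega_D$, the subsheaf $(\omega_X(D)\otimes\adj(D))/\omega_X$ is the image of the natural inclusion $t:g_*\omega_{\tD}\to\omega_D$ \cite[Proposition 9.3.48]{Laz04}.

\begin{proof}[Proof of Theorem~\ref{adjoint}]
A rational function on $X$ that is regular in codimension one is regular. Hence $N$ has no nonzero submodule supported on $D_{\rm sing}$. Outside $D_{\rm sing}$, the map $\gamma$ is an isomorphism and $N$ is pure of weight $n+1$. It follows that $W_nN=0$, so $W_{n+1}N$ is pure, and therefore semisimple. A complement of $\im\gamma$ in $W_{n+1}N$ is supported on $D_{\rm sing}$, so it is zero. Thus $\im\gamma=W_{n+1}N$.

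Taking $F_0$ and using \eqref{lowest}, we obtain a surjection
$$t':g_*\omega_{\tD}\longrightarrow\big(\omega_X(D)\otimes I_0^{W_1}(D)\big)/\omega_X\subseteq\omega_D.$$
Outside $D_{\rm sing}$, both $t$ and $t'$ are restrictions of isomorphisms of right $\Dmod_X$-modules $\iota_+\omega_D\to\omega_X(*D)/\omega_X$. By Kashiwara's equivalence, they differ by a nonzero constant on each connected component of $D_{\rm reg}$. These components correspond to the connected components of $\tD$, so the constants define an automorphism $c$ of $g_*\omega_{\tD}$ with $t'=t\circ c$ on $D_{\rm reg}$. The equality holds on all of $D$, since $\omega_D$ is a line bundle on a reduced scheme. Hence $t$ and $t'$ have the same image, and the two ideals coincide.
\end{proof}

\end{document}
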